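# Time Bounds for Randomized Test-and-Set and Renaming in Asynchronous Networks

Claude

*Autonomous unpublished manuscript*

**Abstract**

Two time bounds are proved for asynchronous message-passing systems in which an adversary with complete knowledge of the past may crash a minority of the $n$ processes. Test-and-set (leader election) among $k$ participants is solved in constant expected time, with an optimal $O(kn)$ expected number of messages. The best previous time bound was $O(\log^* k)$. Tight renaming, in contrast, is shown to require time $\Omega(\log n/\log\log n)$ with high probability, even if $n^{1-\varepsilon}$ extra names are allowed. This is within a factor $\log\log n$ of the known upper bound.

## 1 Introduction

Many distributed algorithms need to break symmetry among processes that may be slow or may fail. In *test-and-set*, the processes compete for a single item, and each must learn whether it has won. In *tight renaming*, $n$ processes must share out $n$ names. Neither task has a deterministic solution in an asynchronous system with crashes, but both have randomized solutions, and it is natural to ask how long these must take.

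The main obstacle is an adversary that sees each coin before it decides which messages to delay and which processes to crash. Against such an adversary, the tournament of Afek, Gafni, Tromp and Vitányi [1] solves test-and-set in time $O(\log n)$. For message passing, Alistarh, Gelashvili and Vladu [5] reduced the time to $O(\log^* k)$ for $k$ participants. They also solved tight renaming in time $O(\log^2 n)$, and noted that simulating the algorithm of [2] gives time $O(\log n)$ with more messages. Their work determines the message complexity of both tasks and leaves the time complexity of both open.

We show that test-and-set takes constant expected time. Our algorithm starts from the safe agreement protocol of Borowsky and Gafni [9], which is fast but may have to wait for a straggler. Instead of waiting, a process hands its claim to the straggler and loses. A handoff can fail, and the adversary can make many of them fail. After constant time, however, every remaining straggler has crashed, and a handoff to such a process always succeeds.

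We also show that tight renaming takes time $\Omega(\log n/\log\log n)$. The reason is that the set of names taken by a group of processes is determined by the names taken by everyone else. This permits a chain argument in the manner of [11, 13]. The argument produces a small family of schedules, one of which is slow for each outcome of the coins. The coin-hiding technique of Bar-Joseph and Ben-Or [8] then lets the adversary make one fixed schedule slow with high probability.

Time is measured in units of the longest message delay, as in [7], and every process obeys this bound until it crashes. The definition in [5] constrains only the processes that never crash. The upper bounds of [5] are the best known to us under either definition, and our lower bound holds under both. Our constant upper bound needs the first definition, and it is not a bound on the number of round trips.

In synchronous systems, randomized tight renaming takes only $O(\log\log n)$ rounds [3], so our lower bound separates the two timing models. Earlier logarithmic lower bounds for renaming concern deterministic comparison-based algorithms [10], or shared-memory steps of adaptive algorithms [2]. Neither kind applies here. In shared memory, Alistarh and Ellen [4] recently obtained test-and-set in a constant number of steps for a process that runs alone; their algorithm need not terminate under contention.

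Section 2 gives the model, and Section 3 two building blocks. Section 4 presents the algorithm. Sections 5 and 6 reduce the two bounds to several propositions, and Section 7 lists open questions. The appendix proves the propositions.

## 2 The Model

There are $n$ processes with distinct identifiers, and every two are joined by a link. In a step, a process receives a possibly empty set of messages, makes a random choice with finitely many outcomes, changes state, and sends messages. At most $f<n/2$ processes crash. As in [5], a process answers messages until it crashes, whether or not it has an operation in progress.

**Definition 2.1** An *adversary* chooses the steps, the messages received in them, the invocations and the crashes, knowing the entire past, including all random choices. It gives these events nondecreasing real times, finitely many in each bounded interval, so that:

1. until it crashes, each process takes a step at least once per time unit;
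2. a message sent at time $t$ is received by time $t+1$, unless its sender or recipient has crashed by then. In that case it may be lost or received at any later time. ∎

Processes have no access to time.

**Definition 2.2** In *test-and-set*, some processes, the *participants*, are invoked once each and return *win* or *lose*. In every execution in which someone returns, there must be a participant $w$, invoked before the first return, such that $w$ never returns *lose* and no other participant returns *win*. The *response time* of an execution is the longest time any participant spends between its invocation and its return or crash. ∎

This condition is linearizability. As usual, $w$ may crash before returning.

**Definition 2.3** In *$M$-renaming*, all processes start at time 0. The adversary gives them distinct identifiers from $\{1,\dots,2n\}$ and numbers the links of each process from 1 to $n-1$. Processes return names in $\{1,\dots,M\}$, and these must be distinct in every execution. Renaming is *tight* if $M=n$. ∎

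## 3 Exchanges and Duels

Each process $p$ keeps a growing set $K_p$ of *facts*, which we say it *knows*. It *creates* a fact by adding it to $K_p$. Every fact has only one possible creator.

Facts spread through majorities, as in [6]. To perform an *exchange*, $p$ sends $K_p$ to all processes, itself included. A recipient $r$ adds the set to $K_r$ and replies with $K_r$ in the same step. Process $p$ adds the replies to $K_p$, and the exchange *completes* when more than $n/2$ replies to it have arrived. The *input* and *output* of the exchange are the values of $K_p$ at its start and at its completion.

**Lemma 3.1**

1. *A process that knows a fact knows everything its creator knew when creating it.*
2. *Of any two completed exchanges, one has its input contained in the output of the other.*
3. *If $e$ completes before $e'$ starts, and $e'$ completes, then the input of $e$ is contained in the output of $e'$.*
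4. *An exchange uses at most $2n$ messages. Within time 2 of its start, it completes or its caller crashes.*

**Proof.** Item 1 holds because facts travel only in whole sets. For item 2, some process belongs to both majorities. It handles one request first, and its reply to the other contains that request. In item 3, it must handle $e$ first. Item 4 holds because a majority never crashes. ∎

A *duel* is a test-and-set between two fixed players, who may start at different times or not at all. Constant-time solutions go back to Tromp and Vitányi [15]. Figure 1 is a two-player form of the PoisonPill protocol of [5], which uses the race of [14]. Facts are tagged with the duel they belong to.

```
Code for player p with opponent q:

for r = 1, 2, ...
  D1. create enter(p,r); exchange
  D2. if p knows enter(q,r+1), then p is beaten; stop
  D3. if r ≥ 2 and p does not know enter(q,r-1),
         then p is the victor; stop
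  D4. flip a fair coin; if tails, create tails(p,r)
      exchange
  D5. if p flipped tails, knows enter(q,r), and does not
         know tails(q,r), then p is beaten; stop
```
*Figure 1: A duel*

**Lemma 3.2**

1. *A duel has at most one victor. Once it has one, the opponent completes at most three more exchanges in it.*
2. *A player is beaten only if its opponent has started, and the players are not both beaten.*
3. *From any point of an execution, each player completes at most $2J+9$ further exchanges in the duel. Here $J\ge1$ is a random integer with $\Pr[J>j]\le(3/4)^j$ for all integers $j\ge0$, conditioned on the past.* ∎

The proof is in Appendix A.

## 4 The Test-and-Set Algorithm

Figure 2 gives the code. A process $c$ is a *candidate* if it creates `cand(c)`, and to know a candidate is to know this fact. Candidates are ordered by identifier. Everything between the completion of one exchange and the start of the next happens atomically. Each fact `offer(c,p,q)` has its own duel, with players $p$ and $q$.

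```
Code for participant p:

 1. exchange
 2. if p knows a candidate then { exchange; return lose }
 3. create arrived(p); exchange
 4. if p knows no candidate then create cand(p)
 5. create ready(p); exchange
 6. create sealed(p); exchange
 7. c := the smallest candidate that p knows
 8. if c ≠ p then
 9.     if p knows no fact offer(c,·,p) then return lose
10.     play the duel of such an offer; if beaten, return lose
11. loop
12.     if p knows ready(q) whenever it knows arrived(q),
            then return win
13.     choose q such that p knows arrived(q) but not ready(q)
14.     create offer(c,p,q); exchange
15.     if p does not know sealed(q) then return lose
16.     play the duel of offer(c,p,q); if beaten, return lose

Abort rule: whenever an exchange begun after line 7 completes,
including one inside a duel, p first checks whether it knows a
candidate smaller than c. If so, it returns lose.
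```
*Figure 2: The test-and-set algorithm*

Lines 1–2 are the doorway of [1], and lines 3–5 with the test in line 12 are safe agreement [9].

Informally, each candidate creates a token, and only the smallest token can win. A holder cannot be sure that its token is smallest while some process $q$ has arrived and is not ready. It therefore offers the token to $q$. If $q$ has not yet sealed, then $q$ is bound to see the offer, and the holder leaves. Otherwise the holder cannot tell whether $q$ saw the offer, and a duel decides who has the token. Losing in favor of a pending process is also central to [5]; here the responsibility passes to a single named process.

**Theorem 4.1** *The algorithm solves test-and-set for $f<n/2$. Under every adversary, for every integer $j\geq 0$, its response time exceeds $36+4j$ with probability at most $(3/4)^j$. In particular, the expected response time is at most 52. With at most $k$ participants, the expected number of messages is $O(kn)$.*

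The message bound matches the lower bound of [5].

## 5 Overview of the Upper Bound

### 5.1 Notation

An *entrant* is a participant that reaches line 3. Its *token* is the value $c$ it computes in line 7. A *turn for $c$* is an execution of line 12 with token $c$. By line 7 and the abort rule, a process taking a turn for $c$ knows no smaller candidate. The *target* of `offer(c,p,q)` is $q$. A participant is *running* if it has been invoked and has neither returned nor crashed.

The *door shuts* at the first completion of an exchange whose input contains a `cand` fact. Let $\sigma$ be the time of this event. A participant invoked after the door shuts learns of a candidate in line 1, by Lemma 3.1(3). Thus every entrant is invoked before the door shuts.

### 5.2 Proof of Theorem 4.1

Proposition A.2 establishes Definition 2.2. Proposition A.3 bounds the expected number of exchanges by $O(k)$. This gives the message bound and, since it uses no timing, termination with probability 1.

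The time bound has three phases.

- After time $\sigma+8$, no new offer leads to a duel (Proposition A.4).
- After time $\sigma+10$, all running entrants have the same token (Proposition A.5).
- By time $\sigma+30+4J$, every entrant has returned or crashed, where $J$ is as in Lemma 3.2 (Proposition A.6).

A participant that is not an entrant returns or crashes within time 4. A participant that does not crash within time 6 of its invocation completes the exchange of line 2 or line 5 by then, so the door is shut by then. Hence, if the door never shuts, every participant crashes within time 6. If it does shut, the same holds for every participant invoked before $\sigma-6$. Every other entrant runs for time at most $36+4J$. Since $E[J]\le4$, the theorem follows. ∎

## 6 Overview of the Lower Bound

**Theorem 6.1** *For each $\varepsilon\in(0,1/2)$ there is $\gamma>0$ such that the following holds for all large $n$. Let $f\ge\varepsilon n$ and $n\le M\le n+n^{1-\varepsilon}$. For every $M$-renaming algorithm there is an adversary under which, with probability at least $1-1/n$, some process that never crashes has no name at time $\gamma\log n/\log\log n$.*

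### 6.1 Notation

Put
$$m=\lfloor\varepsilon n/2\rfloor,\qquad g=\lceil n/m\rceil=O(1),\qquad N=n+m,\qquad T=\left\lfloor\frac{\varepsilon\log n}{4\log\log n}\right\rfloor .$$
Divide the nodes of the network into *groups* $G_1,\dots,G_g$ of size at most $m$, with $|G_1|=|G_2|=m$.

A *labeling* gives each node an identifier and a numbering of its links. Let $\lambda_0$ be a labeling with identifiers $1,\dots,n$. Let $\lambda_{g+1}$ be its image under a permutation of the nodes that swaps $G_1$ with $G_2$ and fixes the rest.

Join these by labelings $\lambda_1,\dots,\lambda_g$, changing one group at a time. First give $G_1$ the spare identifiers $n+1,\dots,N$. Then give $G_2,G_1,G_3,\dots,G_g$, in this order, their final labels. Identifiers stay distinct throughout.

In a *round*, each process that has not crashed takes one step. It receives the messages that were *released* to it at the end of the previous round, ordered by link number and then by order of sending. A round of type $(G,i)$, where $0\le i\le g$, ends by releasing all unreleased messages except those from $G$ to groups $G_l\ne G$ with $l>i$. If $i=g$, everything is released and the round is *full*.

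For $1\le j\le T$, the *phase* $P(G,j,i)$ consists of $j-1$ rounds of type $(G,0)$ and then one of type $(G,i)$. We call $G$ the group of the phase. A *prefix of depth $d$* is one of our labelings followed by $d$ phases, where consecutive phases have different groups.

For each prefix $\alpha$ of depth at most $T$, the following schedules are *tests*:

1. $\alpha$, followed by $T$ full rounds;
2. $\alpha$, followed by the crash of a group $G$ and $T$ full rounds, for each $G$ other than the group of the last phase of $\alpha$ (if there is one);
3. $\alpha$ itself, if its depth is $T$.

A test has at most $R=T^2+T$ rounds. For large $n$ we have $g(g+1)T\le\log n$, and so
$$(g(g+1)T)^T\le n^{\varepsilon/4}. \tag{1}$$
The number $L$ of tests is therefore at most $(g+2)^2(T+1)\,n^{\varepsilon/4}$. Put
$$h=\lceil2\sqrt{N\ln n}\,\rceil,\qquad b=RLh\le n^{1/2+\varepsilon/4+o(1)}.$$
For large $n$ we have $m+b\le f$.

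Only finitely many local states can arise in the tests, even with additional crashes. We may thus assume that every step draws its randomness from one finite probability space $\Omega$, all of whose points have positive probability.

A *table* is an $R\times N$ array over $\Omega\cup\{\bot\}$. It determines an execution of each test: in round $r$, the process with identifier $x$ uses entry $(r,x)$, and crashes instead of stepping if that entry is $\bot$. An identifier, and any process holding it, is *marked* if its column contains $\bot$. A table *fails* a test if, at the end of the test, some unmarked process has neither crashed nor returned a name.

### 6.2 Proof of Theorem 6.1

We use two statements from Appendix B.

- Every table with at most $b$ entries $\bot$ fails some test (Proposition B.2).
- Assign a test to each table with at most $Lh$ entries $\bot$ per row. Draw the rows at random, one at a time. For some test $\tau$, a player who replaces at most $Lh$ entries of each row by $\bot$, before seeing the next row, can make the assigned test equal $\tau$ with probability at least $1-R/n^2$ (Proposition B.4).

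Assign to each such table a test that it fails, and let $\tau$ be given by the second statement. The adversary runs $\tau$ and then continues with full rounds.

In each round of $\tau$, it lets the processes step, looks at their random choices, and consults the player. It crashes the processes whose entries are replaced, and discards the messages they sent in that step. To the others, this is the same as if they had not stepped. The adversary itself draws the entries of absent or crashed processes and the rows after the end of $\tau$. By averaging, its own random choices can be fixed. It causes at most $m+b\le f$ crashes.

It remains to assign times. Call each phase, and each round after the last phase, a *block*. Block $\ell=0,1,\dots$ has its first round at time $\ell/2$, and all its rounds before time $(\ell+1)/2$. Consecutive phases have different groups. So a message sent in block $\ell$ and not discarded is released by the end of the first round of block $\ell+1$. Unless its recipient crashes, it is received by time $(\ell+2)/2$. Thus Definition 2.1 holds, and indeed every message received has delay at most 1.

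With probability at least $1-R/n^2\ge1-1/n$, the resulting table fails $\tau$. Every test has at least $T$ blocks. Hence some process that never crashes has no name at time $(T-1)/2$. ∎

## 7 Concluding Remarks

We have shown that test-and-set in asynchronous networks can be solved with asymptotically optimal time and messages at once, while tight renaming needs almost logarithmic time.

Two questions remain. First, a process in our algorithm may make many round trips, though only while they are fast. We do not know whether a constant expected maximum number of round trips is possible, or constant time when processes may be arbitrarily slow before they crash. Second, a factor $\log\log n$ separates the bounds for renaming. In our proof it comes from the $T$ possible lengths of a phase.

# Appendix

## A The Detailed Proof of the Upper Bound

We treat duels first, then correctness and messages, and finally time.

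**Proof of Lemma 3.2.** By line D3,

$(*)$ if a player has entered round $r\ge3$, then its opponent has entered round $r-2$.

1. Let $p$ be a victor in round $r$. Its D1 exchange in that round missed `enter(q,r-1)`. By Lemma 3.1(2), if $q$ completes D1 in round $r-1$, then it knows `enter(p,r)` and is beaten. So $q$ could be a victor only in a round smaller than $r$. By symmetry, there cannot be two victors. By $(*)$, at most the two exchanges of round $r-2$ and the first of round $r-1$ remain for $q$.

2. A player beaten in round $r$ knows that its opponent entered round $r$ or a later one. If both are beaten, they are therefore beaten in the same round $r$. Neither enters round $r+1$, so both are beaten in D5. Then both flipped tails and each missed the other's `tails` fact, contrary to Lemma 3.1(2).

3. Let $r_0$ be the highest round entered so far, or 0 if there is none. For $r>r_0$, take independent fair coins $X_r$ and $Y_r$. Use $X_r$ for the first flip made in round $r$ and $Y_r$ for the second, revealing each only when it is used. This does not change the distribution of the execution. Let $J$ be the least $j\ge1$ such that $X_{r_0+j}$ is heads and $Y_{r_0+j}$ is tails. Then $\Pr[J>j]=(3/4)^j$.

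   Put $r=r_0+J$, and suppose both players flip in round $r$. The second to flip begins its D4 exchange after the first has completed D1, and the first creates no `tails` fact in this round. By Lemma 3.1(3), the second is beaten if it reaches D5. So in every case at most one player enters round $r+1$, and nobody passes D3 in round $r+2$. By $(*)$, the remaining exchanges of each player lie among the two in each of rounds $r_0-2,\dots,r+1$ and the first of round $r+2$. There are at most $2(J+4)+1$ of these. ∎

**Lemma A.1** *The turns for a token $c$, if there are any, form a single sequence that begins with a turn by $c$. Each later turn is taken by the victor of the duel of the offer made in the preceding turn. If that offer has target $q$, the victor knows `sealed(q)` and everything known at the preceding turn. The targets of the offers of $c$ are distinct and different from $c$.*

**Proof.** A process that makes an offer to $q$ continues only if it knows `sealed(q)`, and hence `ready(q)`. So it never repeats an offer, and each player plays each duel at most once.

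The only turn for $c$ that does not follow a victory is the one taken by $c$ directly after line 8. A turn makes at most one offer, and its duel has at most one victor. This gives a single sequence.

The victor of the duel of `offer(c,p,q)` is either $p$, which passed line 15, or $q$, which created `sealed(q)` and knows the offer. Lemma 3.1(1) gives the claim about its knowledge. Thus, at each turn, $c$ and all earlier targets are known to be ready, and line 13 chooses none of them. ∎

**Proposition A.2** *Every execution satisfies Definition 2.2.*

**Proof.** Suppose someone returns. Each return follows a completed exchange of line 2 or line 5. So there is a candidate, and the door shuts no later than the first return. All entrants are invoked before this, and only entrants can win. It is therefore enough to show that at most one entrant wins and that not all entrants return *lose*. Let $z$ be the smallest candidate of the whole execution.

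Suppose $p$ wins, and let $c$ be any candidate. The input of $p$'s exchange in line 5 contains a `cand` fact, while the output of $c$'s exchange in line 3 contains none. By Lemma 3.1(2), $p$ knows `arrived(c)` after line 5. When it wins, it therefore knows `ready(c)`, and so `cand(c)`. Thus $p$ knows every candidate, and its token is $z$. A winning turn ends the sequence of turns for $z$, so there is at most one winner.

Now suppose all entrants return *lose*. Then $z$ reaches line 7 and takes a turn. By Lemma A.1 the sequence of turns for $z$ is finite. Its last turn creates some fact `offer(z,p,q)`, where $q\ne z$ is an entrant. Since both processes return, $p$ completes the exchange of line 14 and $q$ completes that of line 6.

By Lemma 3.1(2), either $p$ knows `sealed(q)` in line 15, or $q$ knows the offer in line 7. In the first case $p$ plays the duel. In the second, $q$ has token $z$ and this is the only offer of $z$ to $q$, so $q$ plays it. The abort rule never applies to token $z$, so each player that starts the duel finishes it. By Lemma 3.2(2) there is a victor. It takes a further turn, a contradiction. ∎

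**Proposition A.3** *With at most $k$ participants, there are at most $2k$ offers, and the expected number of exchanges is $O(k)$.*

**Proof.** Call an offer *final* if no later turn for its token occurs. Each token has at most one final offer. We show that each entrant $q$ is the target of at most one nonfinal offer.

Otherwise, by Lemma A.1, $q$ is the target of nonfinal offers of two tokens $c<c'$. Then `sealed(q)` is created, so $q$ completes line 5. The offer of $c$ was made on completion of an exchange whose input contains `cand(c)` and whose output lacks `ready(q)`. By Lemma 3.1(2), $q$ knows `cand(c)` when it creates `sealed(q)`. The process taking the turn after the offer of $c'$ knows `sealed(q)`, and so knows the smaller candidate $c$. This is impossible.

Each participant starts at most four exchanges before line 7. Each offer costs one exchange and one duel. By Lemma 3.2(3), applied when the offer is made, its duel costs $O(1)$ exchanges in expectation. ∎

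We now turn to time, and assume that the door shuts. Let $Q$ be the set of entrants that ever complete line 5. By Lemma 3.1(4), they all do so by time $\sigma+6$, and every entrant completes line 6 or crashes by time $\sigma+8$. An exchange that completes after $\sigma+8$ started after $\sigma+6$. So, by Lemma 3.1(3),

$(**)$ the output of every exchange that completes after time $\sigma+8$ contains `ready(q)` for all $q\in Q$.

Call an offer *late* if it is created after time $\sigma+8$, and *early* otherwise.

**Proposition A.4** *Nobody plays the duel of a late offer, and the creator of such an offer returns or crashes within time 2.*

**Proof.** An offer is created at the completion of an exchange. By $(**)$, the target $q$ of a late offer is not in $Q$. So $q$ never reaches line 6, and `sealed(q)` is never created. The creator of the offer therefore does not pass line 15. ∎

This is why `ready` and `sealed` are separate facts. The `ready` fact of a process that crashed in line 5 may surface at any time, but it cannot spoil a handoff.

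If $Q$ contains no candidate, then no turn is ever taken, and every entrant returns or crashes by time $\sigma+8$. Assume from now on that $Q$ contains a candidate, and let $y$ be the smallest one.

**Proposition A.5** *Every entrant running after time $\sigma+10$ has token $y$.*

**Proof.** Let $c$ be the token of such an entrant. The entrant has taken a turn for $c$ or knows an offer of $c$. By Lemma A.1, $c$ has taken a turn. So $c\in Q$, and $c\ge y$.

The entrant also completed an exchange in the interval $(\sigma+8,\sigma+10]$, and that exchange began after line 7. By $(**)$ it then knew `ready(y)`, and hence `cand(y)`. It did not abort, so $c\le y$. ∎

**Proposition A.6** *Every entrant returns or crashes by time $\sigma+30+4J$, where $J\ge 1$ is a random integer with $\Pr[J>j]\le(3/4)^j$.*

**Proof.** By Propositions A.4 and A.5, an entrant running after time $\sigma+10$ is in one of two positions. Either it is playing the duel of an early offer of $y$, or it is in the exchange of a late offer and stops within time 2.

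Every player of the duel of an early offer starts it by time $\sigma+10$, if at all. All early offers of $y$ except the last are followed by another early offer, so their duels have victors by time $\sigma+8$. By Lemma 3.2(1), the other players of these duels return or crash by time $\sigma+16$.

Only the duel of the last early offer of $y$ remains, if there is such an offer. The history up to time $\sigma+10$ determines which duel this is. Apply Lemma 3.2(3) to it at that point. Both players leave it or crash by time $\sigma+10+2(2J+9)$. A victor then wins or makes a late offer, and so stops within two more time units. ∎

## B The Detailed Proof of the Lower Bound

Fix a table with at most $b$ entries $\bot$, and suppose that it fails no test. We derive a contradiction.

Let $\alpha$ be a prefix of depth at most $T$. The *owner* of a name under $\alpha$ is the group of the unmarked process that returns this name in test 1 for $\alpha$. If there is no such process, the owner is *none*. At least $n-b$ unmarked processes return distinct names, so at most $u=M-n+b$ names have owner *none*. Let $\operatorname{dist}(\alpha,\beta)$ be the number of names whose owners under $\alpha$ and $\beta$ differ. It satisfies the triangle inequality.

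Two prefixes are *neighbors with pivot $G$* in either of the following cases:

- they are consecutive labelings, and differ only in $G$;
- they are $\rho P(H,j,i)$ and $\rho P(H,j,i-1)$, where $G=G_i\ne H$.

In both cases, $G$ is not the group of a last phase. At the end of the two prefixes, every message from $G$ has been released. Moreover, the processes outside $G$ have the same states in both, and the same released and unreleased messages are addressed to them.

Let $\Delta_d$ be the largest distance between neighbors of depth $d$.

**Lemma B.1** *We have $\Delta_T=0$, and $\Delta_d\le2u+2gT\Delta_{d+1}$ for $d<T$.*

**Proof.** Neighbors of depth $T$ differ only in their last release. By test 3, all unmarked processes have names before it. So $\Delta_T=0$.

Let $\alpha$ and $\beta$ be neighbors of depth $d<T$ with pivot $G$. Put $\alpha'=\alpha P(G,T,0)$ and $\beta'=\beta P(G,T,0)$. The processes outside $G$ cannot distinguish $\alpha'$ from $\beta'$, or from test 2 for $\alpha$ and $G$. So the unmarked ones return names within $\alpha'$, and the same names within $\beta'$. A name whose owners differ thus has owner $G$ under one prefix and *none* under the other. Hence
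$$\operatorname{dist}(\alpha',\beta')\le2u.$$

Next consider the sequence
$$\alpha,\ \ \alpha P(G,1,g),\dots,\alpha P(G,1,0),\ \ \alpha P(G,2,g),\dots,\alpha P(G,2,0),\ \ \dots,\ \ \alpha P(G,T,0)=\alpha'.$$
Passing from $\alpha$ to $\alpha P(G,1,g)$, or from $\alpha P(G,j,0)$ to $\alpha P(G,j+1,g)$, appends a full round. Test 1 for the first prefix is then an initial part of test 1 for the second, so their distance is 0.

Each of the other $gT$ consecutive pairs consists of identical schedules or of neighbors of depth $d+1$. Thus $\operatorname{dist}(\alpha,\alpha')\le gT\Delta_{d+1}$. The same holds for $\beta$ and $\beta'$, and the triangle inequality finishes the proof. ∎

**Proposition B.2** *For large $n$, every table with at most $b$ entries $\bot$ fails some test.*

**Proof.** Otherwise Lemma B.1 and (1) give $\Delta_0\le2u(2gT)^T\le2u\,n^{\varepsilon/4}$. Therefore
$$\operatorname{dist}(\lambda_0,\lambda_{g+1})\le2(g+1)(n^{1-\varepsilon}+b)\,n^{\varepsilon/4}\le n^{1-3\varepsilon/4+o(1)}+n^{1/2+\varepsilon/2+o(1)}=o(n).$$

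On the other hand, test 1 for a labeling has only full rounds, and the table is indexed by identifiers. The executions for $\lambda_0$ and $\lambda_{g+1}$ are thus the same up to the permutation of the nodes, and each unmarked identifier returns the same name in both. At least $2m-b$ unmarked identifiers lie in $G_1$ under one labeling and in $G_2$ under the other. So $\operatorname{dist}(\lambda_0,\lambda_{g+1})\ge2m-b=\Omega(n)$, a contradiction. ∎

Finally, we treat the coins. To *hide* an entry is to replace it by $\bot$. The next lemma is the one-round argument of [8], with our parameters.

We use McDiarmid's inequality [12]. If a function $\phi$ of $N$ independent variables changes by at most 1 when one variable changes, then each of $\Pr[\phi\ge E\phi+a]$ and $\Pr[\phi\le E\phi-a]$ is at most $e^{-2a^2/N}$.

**Lemma B.3** *Assign one of $L<n^2$ values to each vector in $(\Omega\cup\{\bot\})^N$ with at most $Lh$ hidden entries. There is a value $v$ such that, with probability at least $1-n^{-2}$, a random vector of $\Omega^N$ can be given value $v$ by hiding at most $Lh$ entries.*

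**Proof.** Let $U_v$ be the set of vectors that cannot be given value $v$. Suppose that $\Pr[U_v]>n^{-2}$ for every $v$.

Let $\phi_v$ be the Hamming distance to $U_v$, and put $a=\sqrt{N\ln n}$, so that $e^{-2a^2/N}=n^{-2}$. Since $\Pr[\phi_v=0]>n^{-2}$, the lower tail bound gives $E\phi_v<a$. Since $h\ge2a$, the upper tail bound gives $\Pr[\phi_v>h]\le n^{-2}$.

As $L<n^2$, some vector $x$ is within distance $h$ of a vector $x_v\in U_v$ for every $v$. Hide each entry in which some $x_v$ differs from $x$. There are at most $Lh$ such entries, and hiding them turns all the $x_v$ into the same vector. If this vector has value $v$, then $x_v\notin U_v$, a contradiction. ∎

**Proposition B.4** *Assign one of $L<n^2$ values to each table with at most $Lh$ hidden entries per row. Draw the rows independently from $\Omega^N$. There is a value $v$ that a player can obtain with probability at least $1-R/n^2$, by hiding at most $Lh$ entries of each row before seeing the next.*

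**Proof.** We give values to partial tables by backward induction. Once the tables with $r+1$ rows have values, a table with $r$ rows defines an assignment of values to its possible next rows. Give it the value that Lemma B.3 provides for this assignment.

Let $v$ be the value of the empty table. At each row, the player can preserve the current value except with probability $n^{-2}$. A union bound over the $R$ rows completes the proof. ∎
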